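\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\P{\mathbf{P}}
\def\S{\mathfrak{S}}
\def\k{\mathbf{k}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Li}{Li}
\newcommand{\ff}[2]{\langle #1\rangle_{#2}}

\title{Patterns in Mallows permutations and multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an exact formula for the expected number of occurrences of any classical pattern in a Mallows permutation with parameters $(n,q)$, and evaluate it in three regimes.
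When $n(1-q)$ has a finite positive limit, all pattern densities are given by multiple polylogarithms, and so are all terms in the asymptotic expansion of the moments.
When $q\to1$ and $n(1-q)\to\infty$, pattern counts obey a law of large numbers whose constants are rational combinations of multiple zeta values.
More precisely, the constants of the indecomposable patterns of size at most $r$ span exactly the space of multiple zeta values of weight less than $r$.
When $q$ is fixed, we give an explicit series for the limiting density of every pattern, as asked by Dubach.
Every multiple $q$-zeta value is a combination of these densities, and the density of $231$ is transcendental for all algebraic $q$.
\end{abstract}

\section{Background}

\subsection{Mallows permutations and their patterns}

Throughout, $0<q<1$ and $\tau_n$ is a \emph{Mallows permutation} of $[n]=\{1,\dots,n\}$ with parameter $q$ \cite{M57}.
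This means that $\P(\tau_n=\tau)$ is proportional to $q^{\inv(\tau)}$, where $\inv$ counts inversions.
For $I\subseteq[n]$, let $\pat(I,\tau)$ be the permutation that records the relative order of the entries $\tau(i)$, $i\in I$.
Given $\pi\in\S_r$, a set $I$ with $\pat(I,\tau)=\pi$ is an \emph{occurrence} of $\pi$, and $\Occ(\pi,\tau)$ is the number of occurrences.

A pattern $\pi\in\S_r$ is \emph{indecomposable} if $\pi([k])\ne[k]$ for $0<k<r$.
Cutting $\pi$ at every $k$ with $\pi([k])=[k]$ writes it as a direct sum $\pi_1\oplus\dots\oplus\pi_d$ of indecomposable \emph{blocks}.

\subsection{Previous results on pattern counts}

The behaviour of $\Occ(\pi,\tau_n)$ depends on how $q$ varies with $n$.
We follow the terminology of Dubach \cite{D24}, whose paper is our starting point.

In the \emph{thermodynamic regime} $n(1-q)\to\beta\in(0,\infty)$, Starr \cite{S09} showed that $\tau_n$ converges to a deterministic permuton $\mu_\beta$.
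By the theory of permutons (see \cite{BFW26}), this gives
\begin{equation}\label{eq:starr}
\binom nr^{-1}\Occ(\pi,\tau_n)\longrightarrow\dens(\pi,\mu_\beta)\qquad\text{in probability,}
\end{equation}
where the limit is a $2r$-fold integral.
Statisticians know $\mu_\beta$ as the Frank copula.
Its Kendall and Spearman coefficients, which involve patterns of sizes two and three, are expressed by Debye functions \cite{G87}.

In the \emph{transition regime} $q\to1$, $n(1-q)\to\infty$, Dubach proved that $\Occ(\pi,\tau_n)$ has order $n^d(1-q)^{d-r}$ up to powers of $\log n$.
For inversions, sharp asymptotics are due to Pinsky \cite{P22}.

In the \emph{regenerative regime}, where $q$ is fixed, Dubach proved a central limit theorem.
It implies that
\begin{equation}\label{eq:e}
\binom nd^{-1}\E\Occ(\pi,\tau_n)\longrightarrow e_{\pi,q}=\prod_{j=1}^d e_{\pi_j,q}\in(0,\infty).
\end{equation}
The constants $e_{\pi,q}$ are defined there through a renewal process, and are evaluated only when all blocks are $1$ or $21$.
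Question~3 of \cite{D24} asks for a formula in general.
Simulations reported there suggest that $e_{231,q}$, $e_{312,q}$ and $e_{321,q}$ might be proportional to $q^2/(1-q)^2$.

The difficulty is that an occurrence uses non-consecutive positions.
Crane and DeSalvo \cite{CD18} noted the lack of a formula for the probability of a pattern at such positions.
Exact results on infinite Mallows permutations cover consecutive entries \cite{GO12}, height functions along one line \cite{BB24}, and entries in decreasing order \cite{BC24}.

\subsection{Multiple zeta values}

For a sequence $\k=(k_1,\dots,k_p)$ of positive integers, of \emph{weight} $|\k|=k_1+\dots+k_p$, the \emph{multiple polylogarithm} is
\[
\Li_\k(s)=\sum_{n_1>\dots>n_p>0}\frac{s^{n_1}}{n_1^{k_1}\cdots n_p^{k_p}},\qquad \Li_\emptyset=1 .
\]
If $k_1\ge2$, the \emph{multiple zeta value} and its Bradley--Zhao $q$-analogue \cite{B05,Z07} are
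\[
\zeta(\k)=\Li_\k(1),\qquad
\zeta_q(\k)=\sum_{n_1>\dots>n_p>0}\ \prod_{i=1}^p\frac{q^{(k_i-1)n_i}}{(1-q^{n_i})^{k_i}} .
\]
Let $\cL_k$ be the $\Q$-span of the functions $\Li_\k$ with $|\k|\le k$.
Let $\cZ_k$ be the $\Q$-span of $1$ and of the numbers $\zeta(\k)$ with $|\k|\le k$.
Let $\cR$ be the $\Q[s,\frac1s,\frac1{1-s}]$-module spanned by all the $\Li_\k$; it is a ring, by the shuffle product formula.
We use two standard facts.
First, $(1-q)^{|\k|}\zeta_q(\k)\to\zeta(\k)$ as $q\to1$ \cite{Z07}.
Second, by \cite{IKZ06} there are numbers $z_j\in\cZ_{|\k|-j}$ such that
\begin{equation}\label{eq:ikz}
\Li_\k(1-e^{-\beta})=\sum_{j=0}^{|\k|}z_j\beta^j+o(1)\qquad\text{as }\beta\to\infty .
\end{equation}

\section{Overview of our results}

Section~\ref{s:exact} presents a formula valid for all $n$, $q$ and $\pi$.
Sections~\ref{s:thermo}--\ref{s:regen} evaluate it in the three regimes above.
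The central result is Theorem~\ref{th:mzv}.

\subsection{Notation}

We set $\theta=-\log q$, so that $\theta\sim1-q$ as $q\to1$, and
\[
g(t)=\frac t{1-t},\qquad (q)_N=\prod_{h=1}^N(1-q^h),\qquad \ff nN=\prod_{h=0}^{N-1}(1-q^{n-h})\quad(n\in\mathbb Z).
\]
Note that $\ff nN=0$ if $0\le n<N$.
The letter $m=(m_1,\dots,m_r)$ denotes a sequence of positive integers, with sum $|m|$.
When $\pi\in\S_r$ is given, we consider its partial sums in two orders:
\[
S_a=\sum_{b\le a}m_b,\qquad T_a=\sum_{b\,:\,\pi(b)\le a}m_b .
\]
Cut $\tau_{|m|}$ into consecutive \emph{segments} of lengths $m_1,\dots,m_r$.
We write $P_m(\pi)$ for the probability that the $r$ segment maxima form the pattern $\pi$.

Let $W(\pi)$ be the set of words on the alphabet $[r]$ that use every letter, and in which the positions of the last $1$, the last $2$, \dots, the last $r$ form the pattern $\pi$.
A word has \emph{content} $m$ if it contains $m_a$ letters $a$ for each $a$.
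We will see in Section~\ref{s:prelim} that
\begin{equation}\label{eq:words}
P_m(\pi)=\frac{(q)_{m_1}\cdots(q)_{m_r}}{(q)_{|m|}}\sum_{w\in W(\pi)\text{ of content }m}q^{\inv(w)} .
\end{equation}

\subsection{An exact formula}\label{s:exact}

For $i=(i_1,\dots,i_r)$, define
\[
b_m(i)=\prod_{a=1}^r q^{i_a-S_a}\,\ff{i_a-S_{a-1}-1}{m_a-1}.
\]

\begin{theorem}\label{th:exact}
Let $\pi\in\S_r$ and $1\le i_1<\dots<i_r\le n$. Then
\begin{align}
\P\big(\pat(\{i_1,\dots,i_r\},\tau_n)=\pi\big)&=\sum_{|m|\le n} b_m(i)\,P_m(\pi),\label{eq:marginal}\\
\E\Occ(\pi,\tau_n)&=\sum_{|m|\le n}\frac{\ff n{|m|}\,P_m(\pi)}{(1-q^{S_1})\cdots(1-q^{S_r})}.\label{eq:exact}
\end{align}
\end{theorem}

This is proved in Section~\ref{p:exact}.
Formula \eqref{eq:marginal} says that entries at arbitrary positions compare like the maxima of adjacent segments with random lengths.
The benefit is that $P_m(\pi)$ does not involve $n$, and becomes a simple product at $q=1$.

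Formula \eqref{eq:exact} also yields all joint moments.
Indeed, grouping tuples of occurrences by their union writes any product of pattern counts as a fixed linear combination of pattern counts.

\subsection{Polylogarithms in the thermodynamic regime}\label{s:thermo}

For $\pi\in\S_r$ and $0\le s<1$, set
\begin{equation}\label{eq:V}
V_\pi(s)=\sum_m s^{|m|}\prod_{a=1}^r\frac{m_a}{S_aT_a}.
\end{equation}

\begin{theorem}\label{th:polylog}
For every $\pi\in\S_r$ and $\beta>0$,
\[
\dens(\pi,\mu_\beta)=\frac{r!}{\beta^r}\,V_\pi(1-e^{-\beta}),\qquad\text{and}\qquad V_\pi\in\cL_r .
\]
\end{theorem}

For instance $V_{21}=\Li_1-\Li_2$, which is the classical formula for Kendall's coefficient.
Since $\dim\cL_r\le2^r$, the $r!$ functions $\beta\mapsto\dens(\pi,\mu_\beta)$ span a space of dimension at most $2^r$.
Polylogarithms persist to all orders:

\begin{theorem}\label{th:allorders}
For $\pi\in\S_r$ there are functions $V_{\pi,j}\in\cR$, with $V_{\pi,0}=V_\pi$, such that for every $J$,
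\begin{equation}\label{eq:expansion}
\theta^r\,\E\Occ(\pi,\tau_n)=\sum_{j<J}\theta^j\,V_{\pi,j}(1-q^n)+O(\theta^J),
\end{equation}
uniformly for $n\theta$ in a compact subset of $(0,\infty)$.
\end{theorem}

All joint moments and cumulants of pattern counts therefore have expansions with coefficients in $\cR$.
For example, the leading term of a covariance vanishes by \eqref{eq:starr}.
Hence, for $\rho\in\S_{r'}$, the quantity $\theta^{r+r'-1}\mathrm{Cov}(\Occ(\pi,\tau_n),\Occ(\rho,\tau_n))$ converges to an element of $\cR$ evaluated at $1-e^{-\beta}$.

Both theorems are proved in Section~\ref{p:thermo}, by an argument that computes the coefficients in finitely many steps.
We write $V_\pi$ as a $2r$-fold integral, which reflects the representation of the Frank copula as a logarithmic mixture \cite{MO88}.
Half of the variables can be integrated out explicitly.
The remaining integrals are reduced by partial fractions and by differentiating with respect to an endpoint.
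This last technique is classical for Selberg-type integrals, see e.g.\ \cite{T02}.

\subsection{Multiple zeta values in the transition regime}\label{s:trans}

For an indecomposable $\pi\in\S_r$, let $S_a,T_a$ now be the partial sums of real variables $z_1,\dots,z_r$, and set
\begin{equation}\label{eq:c}
c_\pi=\int_{\substack{z_1,\dots,z_r>0\\ z_1+\dots+z_r=1}}\frac{z_1\cdots z_r}{\prod_{a<r}S_aT_a}\,dz_1\cdots dz_{r-1},
\end{equation}
with $c_1=1$.
For $\pi=\pi_1\oplus\dots\oplus\pi_d$, set $c_\pi=c_{\pi_1}\cdots c_{\pi_d}$.

\begin{theorem}\label{th:lln}
Let $\pi\in\S_r$ have $d$ blocks.
Then $0<c_\pi<\infty$, and $(1-q)^{r-d}e_{\pi,q}\to c_\pi$ as $q\to1$.
If $q\to1$ and $n(1-q)\to\infty$, then
\[
\frac{(1-q)^{r-d}}{n^d}\,\Occ(\pi,\tau_n)\longrightarrow\frac{c_\pi}{d!}\qquad\text{in probability.}
\]
\end{theorem}

This removes the logarithmic factors from Dubach's estimate.
Our main theorem identifies the constants.
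For a binary word $\varepsilon=\varepsilon_1\dots\varepsilon_k$ with $\varepsilon_1=1$, define
\[
A(\varepsilon)=\big\{\pi\in\S_{k+1}:\ \text{for all }a\le k,\ \pi(a)>\pi(k+1)\iff\varepsilon_a=1\big\}.
\]
These patterns are indecomposable, since their first entry exceeds their last.
Given $\k=(k_1,\dots,k_p)$ with $k_1\ge2$, define the word $\varepsilon(\k)$ by
\[
\varepsilon(\k)\,0=1^{k_1-1}0\;1^{k_2-1}0\cdots1^{k_p-1}0 .
\]

\begin{theorem}\label{th:mzv}
For every $r\ge1$,
\[
\mathrm{span}_\Q\big\{c_\pi:\ \pi\text{ indecomposable of size at most }r\big\}=\cZ_{r-1}.
\]
Moreover, every multiple zeta value is a sum of pattern constants: with $\varepsilon=\varepsilon(\k)$,
\begin{equation}\label{eq:zeta}
\zeta(\k)=\sum_{\pi\in A(\varepsilon0)}c_\pi+\sum_{\pi\in A(\varepsilon)}c_\pi .
\end{equation}
\end{theorem}

As an illustration, here are the values of \eqref{eq:c} in sizes two to four.
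\[
\begin{array}{l|l@{\qquad\quad}l|l}
\pi&c_\pi&\pi&c_\pi\\\hline
21&1&2431,\ 3241,\ 4132,\ 4213&\zeta(3)-1\\
231,\ 312&\zeta(2)-1&3421,\ 4231,\ 4312&2\zeta(2)-\zeta(3)-2\\
321,\ 2341,\ 4123&2-\zeta(2)&2413,\ 3142&\zeta(2)-\zeta(3)\\
4321&5-3\zeta(2)&3412&1-2\zeta(2)+2\zeta(3)
\end{array}
\]

Theorem~\ref{th:lln} and the inclusion $c_\pi\in\cZ_{r-1}$ are proved in Section~\ref{p:trans}, and \eqref{eq:zeta} in Section~\ref{p:regen}.
Along the way, $c_\pi$ appears as a period of the moduli space $\mathfrak M_{0,2r+2}$.
Brown's theorem \cite{B09} says that such periods lie in $\cZ_{2r-1}$.
We do not use it, and our argument gives the exact bound $r-1$.

\subsection{$q$-series in the regenerative regime}\label{s:regen}

By \eqref{eq:e} and $e_{1,q}=1$, it is enough to compute $e_{\pi,q}$ for indecomposable patterns of size at least two.

\begin{theorem}\label{th:fixed}
Let $0<q<1$.
\begin{enumerate}
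\item[(i)] For every indecomposable $\pi\in\S_r$ with $r\ge2$,
\[
e_{\pi,q}=\sum_{w\in W(\pi),\ w_1\ne1}q^{\inv(w)}\prod_{a=2}^r(q)_{m_a(w)},
\]
where $m_a(w)$ is the number of letters $a$ in $w$.
\item[(ii)] For every $\k$ with $k_1\ge2$, and $\varepsilon=\varepsilon(\k)$,
\[
\zeta_q(\k)=\sum_{\pi\in A(\varepsilon0)}e_{\pi,q}+\frac1{1-q}\sum_{\pi\in A(\varepsilon)}e_{\pi,q}.
\]
\item[(iii)] If $\sigma(N)$ denotes the sum of the divisors of $N$, then
\[
e_{231,q}=e_{312,q}=\sum_{N\ge1}\big(\sigma(N)-N\big)q^N,\qquad
e_{321,q}=\sum_{N\ge1}\big(2N-1-\sigma(N)\big)q^N .
\]
These numbers are transcendental whenever $q$ is algebraic.
\item[(iv)] The decreasing patterns $\delta_r=r\cdots2\,1$ satisfy
\[
\sum_{r\ge1}e_{\delta_r,q}\,t^{r-1}=\prod_{j\ge1}\left(1+\frac{t\,(1-q)\,q^j}{(1-q^j)(1-q^{j+1})}\right).
\]
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{p:regen}.
Item (i) answers Question~3 of \cite{D24} by a series with positive terms.
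Item (iii) rules out the proportionality suggested by the simulations, and (ii) shows that any general closed form must encompass all multiple $q$-zeta values.

\subsection{Open questions}

For fixed $q$ and a general pattern we obtain a series, but not a finite expression in known functions.

\begin{question}
Is every $e_{\pi,q}$ a $\Q(q)$-linear combination of $1$ and of multiple $q$-zeta values?
\end{question}

\begin{question}
Can the coefficients expressing $c_\pi$ in multiple zeta values always be chosen to be integers?
\end{question}

\section{Preliminary results on Mallows permutations}\label{s:prelim}

We need four known properties; see \cite{BP15} for the first three and \cite{GO10} for the last.

\begin{enumerate}
\item[(M1)] The permutations $\tau_n^{-1}$ and $\tau_n$ have the same law.
The entry $1$ is at position $j$ with probability $(1-q)q^{j-1}/(1-q^n)$, and the same holds for the entry $n$ at position $n+1-j$.
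Given the position of $1$, deleting this entry leaves a Mallows permutation of size $n-1$.
\item[(M2)] Let $I\subseteq[n]$ be an interval. Given the entries outside $I$, the pattern $\pat(I,\tau_n)$ is distributed as $\tau_{|I|}$.
In particular, patterns on disjoint intervals are independent.
\item[(M3)] For $i\in[n]$ and $t>0$, we have $\P(|\tau_n(i)-i|\ge t)\le2q^t$.
\item[(M4)] Place the values $1,2,\dots$ in turn on the positions $1,2,\dots$, each one independently at the $j$th vacant position with probability $(1-q)q^{j-1}$.
This defines almost surely an infinite permutation $\omega$, and $\pat([n],\omega)$ is distributed as $\tau_n$.
\end{enumerate}

Cut $\tau_{|m|}$ into segments, and let $w_x$ be the index of the segment that contains the value $x$.
By MacMahon's $q$-multinomial formula, each word $w$ of content $m$ is obtained with probability
\begin{equation}\label{eq:mac}
q^{\inv(w)}\,(q)_{m_1}\cdots(q)_{m_r}\big/(q)_{|m|}.
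\end{equation}
The maximum of the $a$th segment is the position of the last $a$ in $w$, which gives \eqref{eq:words}.

\section{The exact formula: duality with segment maxima}\label{p:exact}

For $\rho\in\S_k$, $0<i_1<\dots<i_k$ and an integer $x\ge0$, let $F^\rho_x(i)$ be the probability that $\omega(i_1),\dots,\omega(i_k)$ are all at most $x$ and form the pattern $\rho$.

\begin{proposition}\label{pr:dual}
We have $F_x^\rho(i)=\sum_m\ff x{|m|}\,P_m(\rho)\,b_m(i)$, where $m$ runs over sequences of length $k$.
\end{proposition}

\begin{proof}
The sum is finite.
Both sides equal $1$ if $k=0$, and both vanish if $k\ge1$ and $x=0$.
We proceed by induction on $x$, with $k\ge1$.

Put $i_0=0$ and $i^{(a)}=(i_1,\dots,i_{a-1},i_a-1,\dots,i_k-1)$, so that $i^{(k+1)}=i$.
For a function $\varphi$ of $i$, define
\[
(R\varphi)(i)=q^{i_k}\varphi(i)+\sum_{a=1}^k\big(q^{i_{a-1}}-q^{i_a-1}\big)\varphi(i^{(a)}).
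\]
The $a$th coefficient vanishes when $i^{(a)}$ is not a strictly increasing sequence of positive integers.
Let $j=\rho^{-1}(1)$, let $\rho'$ be $\rho$ with its entry $1$ deleted, and let $i'$ be $i^{(j)}$ with its $j$th coordinate deleted.
Deleting the value $1$ from $\omega$ leaves a copy of $\omega$, independent of the position of that value.
Conditioning on this position gives
\begin{equation}\label{eq:rec}
F^\rho_x(i)=(RF^\rho_{x-1})(i)+(1-q)q^{i_j-1}F^{\rho'}_{x-1}(i').
\end{equation}

We compute the effect of both terms on the functions $b_m$.
Let $m+e_a$ be obtained by increasing $m_a$ by one.
From $\ff y{h}=(1-q^y)\ff{y-1}{h-1}=(1-q^{y-h+1})\ff y{h-1}$, we get
\[
b_{m+e_a}(i)=(1-q^{i_a-S_{a-1}-1})\,b_m(i^{(a)})=q^{-1}(1-q^{i_a-S_a})\,b_m(i^{(a+1)}),
\]
where the partial sums are those of $m$.
Consequently
\[
(q^{S_{a-1}}-q^{S_a+1})\,b_{m+e_a}(i)=(q^{S_{a-1}}-q^{i_a-1})\,b_m(i^{(a)})-(q^{S_a}-q^{i_a})\,b_m(i^{(a+1)}).
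\]
Summing over $a$ yields
\begin{equation}\label{eq:Rb}
Rb_m=q^{|m|}b_m+\sum_{a=1}^k(q^{S_{a-1}}-q^{S_a+1})\,b_{m+e_a}.
\end{equation}
Next, if $m_j=1$ and $m'$ is $m$ without its $j$th part, the definition of $b_m$ gives
\begin{equation}\label{eq:Ab}
(1-q)q^{i_j-1}\,b_{m'}(i')=(q^{S_{j-1}}-q^{S_j})\,b_m(i).
\end{equation}

Insert the induction hypothesis in \eqref{eq:rec}, and apply \eqref{eq:Rb} and \eqref{eq:Ab}.
With $N=|m|$, the coefficient of $b_m(i)$ is
\[
q^N\ff{x-1}NP_m(\rho)+\ff{x-1}{N-1}\Big[\sum_{a\,:\,m_a\ge2}(q^{S_{a-1}}-q^{S_a})P_{m-e_a}(\rho)+\mathbf 1_{m_j=1}(q^{S_{j-1}}-q^{S_j})P_{m'}(\rho')\Big].
\]
By (M1), the entry $1$ of $\tau_N$ lies in the $a$th segment with probability $(q^{S_{a-1}}-q^{S_a})/(1-q^N)$.
Deleting it does not change the pattern of the maxima if $m_a\ge2$.
If $m_a=1$, it is the smallest of the maxima, and the pattern $\rho$ requires $a=j$.
Hence the bracket equals $(1-q^N)P_m(\rho)$.
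We conclude with the identity $\ff xN=q^N\ff{x-1}N+(1-q^N)\ff{x-1}{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Suppose that $S_a>i_a$ for some $a$, and take the first such $a$.
Then $0\le i_a-S_{a-1}-1<m_a-1$, so $b_m(i)=0$.
Thus only terms with $|m|\le i_r$ contribute to Proposition~\ref{pr:dual}.
Letting $x\to\infty$ and using (M4) gives \eqref{eq:marginal}.

To deduce \eqref{eq:exact}, we check by induction on $r$ that
\[
\sum_{0<i_1<\dots<i_r\le n}b_m(i)=\frac{\ff n{S_r}}{(1-q^{S_1})\cdots(1-q^{S_r})}.
\]
Summing over $i_1,\dots,i_{r-1}$ leaves $q^{i_r-S_r}\ff{i_r-1}{S_r-1}\big/\prod_{a<r}(1-q^{S_a})$.
The sum over $i_r$ then telescopes, because $\ff yS-\ff{y-1}S=(1-q^S)q^{y-S}\ff{y-1}{S-1}$.
\end{proof}

\section{The thermodynamic regime: reduction to polylogarithms}\label{p:thermo}

\subsection{Expansion in terms of integrals}

Let $\Delta_s=\{0<u_1<\dots<u_r<s,\ 0<v_1<\dots<v_r<1\}$.

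\begin{proposition}\label{pr:exp}
The expansion \eqref{eq:expansion} holds with
\begin{equation}\label{eq:Vint}
V_{\pi,0}(s)=V_\pi(s)=\int_{\Delta_s}\prod_{a=1}^r\frac{du_a\,dv_a}{(1-u_av_{\pi(a)})^2}.
\end{equation}
Each $V_{\pi,j}$ is a $\Q[1/s]$-linear combination of integrals over $\Delta_s$ of functions $p(u,v)\prod_a(1-u_av_{\pi(a)})^{-k_a}$, where $p$ is a monomial and $k_a\ge1$.
\end{proposition}

\begin{proof}
Let $s=1-q^n$, which stays in a compact subset of $(0,1)$.
By \eqref{eq:exact}, $\theta^r\E\Occ(\pi,\tau_n)=\sum_{|m|\le n}B_m(\theta)$, where
\[
B_m(t)=\prod_{h=0}^{|m|-1}\big(1-(1-s)e^{th}\big)\cdot\prod_{a=1}^r\frac t{1-e^{-tS_a}}\cdot
\frac{\E\big[e^{-t\inv(w)}\mathbf 1_{w\in W(\pi)}\big]}{\E\big[e^{-t\inv(w)}\big]}
\]
and $w$ is a uniform word of content $m$.

Let $|m|\le n$ and $0\le t\le\theta$.
Each factor of the first product lies in $[0,s]$, and its $j$th derivative is at most $|m|^j$ in absolute value.
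Moreover $tS_a\le n\theta$ is bounded, and $\inv(w)\le|m|^2$.
Therefore $|B_m^{(j)}(t)|\le C|m|^Cs^{|m|}$, where $C$ depends only on $r$, $j$ and the compact set.
At $t=0$ this bound holds for all $m$.
Taylor's formula now gives \eqref{eq:expansion} with $V_{\pi,j}=\sum_mB_m^{(j)}(0)/j!$, as the terms with $|m|>n$ are exponentially small in $1/\theta$.

To sample $w$, give each letter $a$ a set of $m_a$ independent uniform marks in $[0,1]$, and read the letters in increasing order of the marks.
Then $w\in W(\pi)$ if and only if the largest mark of each letter $a$ can be written $v_{\pi(a)}$, with $v_1<\dots<v_r$.
Hence
\[
\P(w\in W(\pi))=\int\prod_am_av_{\pi(a)}^{m_a-1}\,dv=\prod_a\frac{m_a}{T_a},
\qquad\text{and likewise}\qquad
\frac{s^{|m|}}{\prod_aS_a}=\int\prod_au_a^{m_a-1}\,du,
\]
with the ranges of $u$ and $v$ as in $\Delta_s$.
The product of these two quantities is $B_m(0)$.
Summing over $m$ gives both \eqref{eq:V} and \eqref{eq:Vint}.

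For the higher terms, put $\chi(y)=(1-e^{-y})/y$.
By \eqref{eq:mac}, $\E[e^{-t\inv(w)}]=\prod_{h\le|m|}\chi(th)\big/\prod_a\prod_{h\le m_a}\chi(th)$.
Take the logarithm of this expression and of the two products in $B_m$, and recall that $\sum_{h\le M}h^j$ is a polynomial in $M$.
It follows that $B_m^{(j)}(0)$ is a combination, with fixed coefficients in $\Q[m_1,\dots,m_r,1/s]$, of the quantities
\[
\frac{s^{|m|}}{\prod_aS_a}\ \E\big[\inv(w)^i\,\mathbf 1_{w\in W(\pi)}\big],\qquad 0\le i\le j .
\]
Expand $\inv(w)^i$ as a sum over $i$-tuples of pairs of marks.
Up to relabelling the non-maximal marks of each letter, such tuples fall into finitely many types.
A type that involves $h_a$ non-maximal marks of the letter $a$ contributes
\[
\int p(v)\prod_am_a(m_a-1)\cdots(m_a-h_a)\,v_{\pi(a)}^{m_a-1-h_a}\,dv
\]
to the expectation.
Here $p(v)$ is the volume of the allowed positions for these marks, a rational polynomial that does not depend on $m$.
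Finally, for any polynomial $Q$, the series $\sum_{l>h}Q(l)u^{l-1}v^{l-1-h}$ is a polynomial in $u,v$ divided by a power of $1-uv$.
Summing over $m$ proves the last claim.
\end{proof}

\subsection{Diagrams}

A \emph{diagram} $G$ consists of two ordered lists of vertices, $u_1,\dots,u_k,u_*$ and $v_1,\dots,v_l,v_*$, together with a finite multiset of edges joining one list to the other.
The vertices $u_*,v_*$ are the \emph{roots} and the others are \emph{free}.
We require every free vertex to lie on an edge, and write $|G|=k+l$.
Identify vertices with variables, set $u_*=s$ and $v_*=1$, and define
\[
I_G(s)=\int_{\substack{0<u_1<\dots<u_k<s\\0<v_1<\dots<v_l<1}}\Phi_G\prod_{x\text{ free}}\frac{dx}x,
\qquad \Phi_G=\prod_{\text{edges }uv}g(uv).
\]
For a monomial $p$ in the free variables, $I_{G,p}$ is the same integral with $\Phi_G$ replaced by $p\,\Phi_G$.
Since $\Phi_G$ is divisible by each free variable, the integrands are smooth on the closed domain for $s<1$.
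Termwise integration shows that $I_{G,p}\in\Q[[s]]$.

The \emph{excess} of $G$ is
\[
\kappa(G)=\max_F\big(|F|-\#\{\text{free vertices on some edge of }F\}\big)\ge0,
\]
where $F$ runs over all sets of edges.
Write $\partial=s\frac d{ds}$, and let $\cM_{k,j}=\sum_{i=0}^jg(s)^i\cL_k$.

\begin{lemma}\label{lem:prim}
If $f\in\Q[[s]]$ and $\partial f\in\cM_{k-1,j+1}$, then $f\in\cM_{k,j}$.
\end{lemma}

\begin{proof}
Let $\partial^{-1}$ be the inverse of $\partial$ on series without constant term.
As $\partial f$ vanishes at $0$, it is a combination of products $g^i\Li_\k$ other than the constant $1$.
We have $\partial^{-1}\Li_{k_1,k_2,\dots}=\Li_{k_1+1,k_2,\dots}$ and $\partial^{-1}(g\Li_\k)=\Li_{1,\k}$.
For $i\ge1$, the identity $\partial g=g+g^2$ gives
\[
i\,\partial^{-1}(g^{i+1}\Li_\k)=g^i\Li_\k-i\,\partial^{-1}(g^i\Li_\k)-\partial^{-1}(g^i\,\partial\Li_\k).
\]
Since $\partial\Li_\k\in\cM_{|\k|-1,1}$ for nonempty $\k$, induction on $i+|\k|$ shows that $\partial^{-1}(g^{i+1}\Li_\k)\in\cM_{|\k|+1,i}$.
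\end{proof}

\begin{proposition}\label{pr:diag}
For every diagram $G$, we have $I_G\in\cM_{|G|,\kappa(G)}$.
Moreover $I_{G,p}\in\cR$ for every monomial $p$.
\end{proposition}

\begin{proof}
We use induction on $|G|$, and then on the number of edges.
If there is no edge, then $I_G=1$.

\emph{Case 1: the roots are connected.}
Choose a simple path from $u_*$ to $v_*$.
It has odd length; let $t_1,\dots,t_{2h+1}$ be the products $uv$ along its successive edges.
Then $t_1t_3\cdots t_{2h+1}=s\,t_2t_4\cdots t_{2h}$.
Let $O$ and $O^+$ be the products of $g(t_i)$ and of $1+g(t_i)$ over odd $i$, and define $E$ and $E^+$ likewise over even $i$.
Since $g(t)/(1+g(t))=t$, we have $(1+g(s))\,OE^+=g(s)\,EO^+$, that is,
\[
OE=g(s)\,E\,(O^+-O)-(1+g(s))\,O\,(E^+-E).
\]
Expand the right-hand side.
This writes $\Phi_G$ as a combination of products $\Phi_{G'}$, with coefficients $g(s)$ or $-1-g(s)$.
Each $G'$ is obtained by deleting a nonempty set of odd edges of the path, or a nonempty set of even ones.
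Every inner vertex of the path keeps an edge, so $G'$ is a diagram.

We claim that $\kappa(G')\le\kappa(G)-1$.
Given a set $F$ of edges of $G'$, add to it the $j\ge1$ edges of the path that it lacks.
A free vertex that is newly covered lies between two consecutive added edges, so there are at most $j-1$ such vertices.
This proves the claim, and both assertions follow by induction.

\emph{Case 2: the roots are not connected.}
Here $|G|\ge1$.
Let $C$ be the set of free vertices in the component of $u_*$.
The function $\Phi_G$ is unchanged if we multiply $s$ and all $u\in C$ by $\lambda$, and divide all $v\in C$ by $\lambda$.
Therefore
\begin{equation}\label{eq:scale}
\partial\Phi_G=-\sum_{u\in C}u\,\frac{d\Phi_G}{du}+\sum_{v\in C}v\,\frac{d\Phi_G}{dv}.
\end{equation}
Now differentiate $I_G$.
If $k\ge1$, the moving endpoint contributes the integral in which $u_k$ is merged with $u_*$.
Each term $x\,d\Phi_G/dx$ of \eqref{eq:scale} integrates against $dx/x$ to the difference of the values of $\Phi_G$ at the two neighbours of $x$ in its list.
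If $x$ is first in its list, the lower value is taken at $x=0$ and vanishes.
Hence $\partial I_G$ is an integer combination of integrals $I_{G'}$, where $G'$ is obtained by merging two consecutive vertices.
Such a diagram has $|G'|=|G|-1$ and $\kappa(G')\le\kappa(G)+1$.
By induction $\partial I_G\in\cM_{|G|-1,\kappa(G)+1}$, and Lemma~\ref{lem:prim} gives the first assertion.

The same scaling multiplies a monomial $p$ by $\lambda^c$, for some integer $c$.
The computation above then shows that $(\partial-c)I_{G,p}$ is a $\mathbb Z[s]$-combination of integrals $I_{G',p'}$.
By induction, the derivative of $s^{-c}I_{G,p}$ lies in $\cR$.
Partial fractions and integration by parts, with an induction on the weight, show that every element of $\cR$ has a primitive in $\cR+\Q\log s$.
But $s^{-c}I_{G,p}$ is a Laurent series with rational coefficients, as are the elements of $\cR$.
So there is no logarithmic term and the constant of integration is rational, whence $I_{G,p}\in\cR$.
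\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:allorders}]
Since $t(1-t)^{-k}=g(t)(1+g(t))^{k-1}$, each integral in Proposition~\ref{pr:exp} is an integer combination of integrals $I_{G,p}$.
These lie in $\cR$ by Proposition~\ref{pr:diag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polylog}]
The formula for $\dens(\pi,\mu_\beta)$ follows from \eqref{eq:starr}, bounded convergence and Proposition~\ref{pr:exp}.
To prove that $V_\pi\in\cL_r$, we remove $r$ of the $2r$ variables in \eqref{eq:Vint}.

Call the pairs $\{u_a,v_{\pi(a)}\}$ \emph{chords}.
With respect to the measure $\prod dx/x$, a chord $\{x,y\}$ carries the factor $xy/(1-xy)^2$.
Suppose that $y$ appears in no other factor, and let $y^-<y^+$ be its current neighbours in its list, roots included.
Then
\[
\int_{y^-}^{y^+}\frac{xy}{(1-xy)^2}\,\frac{dy}y=g(xy^+)-g(xy^-),
\]
where the last term is absent if $y$ comes first.
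In each of the resulting terms, $y$ has disappeared and the chord has become an edge from $x$ to a vertex $y'\in\{y^-,y^+\}$.

We treat the terms separately, and choose the next step as follows.
If $y'$ belongs to a remaining chord, we integrate the other end of that chord.
Otherwise we integrate either end of any remaining chord.
At every stage, at most one end of the remaining chords lies on an edge, and it is not the one being integrated.
The procedure can therefore be continued until no chord is left.

This writes $V_\pi$ as a signed sum of at most $2^r$ integrals $I_G$.
Each $G$ has $r$ free vertices, namely the surviving ends $x$ of the chords, and $r$ edges, each of which contains its own $x$.
Thus $\kappa(G)=0$, and Proposition~\ref{pr:diag} gives $I_G\in\cM_{r,0}=\cL_r$.
\end{proof}

\section{The transition regime: locality}\label{p:trans}

For an indecomposable pattern, occurrences typically have length of order $1/\theta$.
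This lets us pass from the thermodynamic regime to the transition regime by cutting $[n]$ into windows.
Call an occurrence \emph{$K$-tame} if $|\tau_n(i)-i|\le K$ for each of its positions $i$.

\begin{lemma}\label{lem:tame}
Let $\pi\in\S_r$ be indecomposable.
Two positions of a $K$-tame occurrence differ by at most $2rK$.
The expected number of occurrences that are not $K$-tame is at most $n\theta^{1-r}\psi(K\theta)$, where $\psi$ depends only on $r$ and $\psi(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Let $D_i=|\tau_n(i)-i|$.
An inversion $(i,j)$ satisfies $j-i<D_i+D_j$, and the inversion graph of an indecomposable pattern is connected.
This gives the first claim.
Assign each occurrence to one of its positions at which $D_i$ is largest.
The number of occurrences that are not $K$-tame is then at most $\sum_i(4rD_i)^{r-1}\mathbf 1_{D_i>K}$.
By (M3), $\P(\theta D_i\ge x)\le2e^{-x}$, and the second claim follows.
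\end{proof}

\begin{proposition}\label{pr:mean}
Let $\pi\in\S_r$ be indecomposable, and write $f(n)=\E\Occ(\pi,\tau_n)$ and $U(\beta)=V_\pi(1-e^{-\beta})$.
Then $c_\pi<\infty$ and $U(\beta)/\beta\to c_\pi$ as $\beta\to\infty$.
If $\theta\to0$ and $n\theta\to\infty$, then $\theta^{r-1}f(n)/n\to c_\pi$.
\end{proposition}

\begin{proof}
Fix $\beta>4r^2$, and set $k=\lfloor\beta/\theta\rfloor$ and $K=\sqrt\beta/\theta$.
Disjoint windows of length $k$ give $f(n)\ge\lfloor n/k\rfloor f(k)$, by (M2).
In the other direction, fewer than $n+k$ integer intervals of length $k$ meet $[n]$.
Each contains at most $f(k)$ occurrences on average, and a $K$-tame occurrence lies in at least $k-2rK$ of them.
Thus
\[
f(n)\le\frac{(n+k)f(k)}{k-2rK}+n\theta^{1-r}\psi(\sqrt\beta).
\]
Since $\theta^rf(k)\to U(\beta)$ by Proposition~\ref{pr:exp}, we obtain
\[
\frac{U(\beta)}\beta\le\liminf\frac{\theta^{r-1}f(n)}n\le\limsup\frac{\theta^{r-1}f(n)}n\le\frac{U(\beta)}{\beta-2r\sqrt\beta}+\psi(\sqrt\beta).
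\]
Letting $\beta\to\infty$ shows that $U(\beta)/\beta$ and $\theta^{r-1}f(n)/n$ have a common finite limit $c$.

It remains to identify $c$ with \eqref{eq:c}.
In \eqref{eq:Vint}, substitute $u_a=1-x_a$ and $v_a=1/(1+y_a)$:
\[
U(\beta)=\int_{\substack{1>x_1>\dots>x_r>e^{-\beta}\\ y_1>\dots>y_r>0}}\ \prod_{a=1}^r\frac{dx_a\,dy_a}{(x_a+y_{\pi(a)})^2}.
\]
Divide all other variables by $x_r=e^{-b}$.
This gives $U(\beta)=\int_0^\beta Y(b)\,db$, where $Y(b)$ is the integral of the same function over $e^b>x_1>\dots>x_r=1$ and $y_1>\dots>y_r>0$.
As $Y$ is nondecreasing, $c=Y(\infty)$.
Insert $(x_a+y_{\pi(a)})^{-2}=\int_0^\infty z_ae^{-z_a(x_a+y_{\pi(a)})}dz_a$, and integrate over the gaps between the $x$'s and between the $y$'s:
\[
c=\int_{(0,\infty)^r}\frac{z_1\cdots z_r\,e^{-S_r}}{\prod_{a<r}S_a\prod_{a\le r}T_a}\,dz .
\]
Apart from the exponential, the integrand is homogeneous of degree $1-r$.
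Integrating out $S_r=T_r$ therefore leaves \eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of the inclusion $c_\pi\in\cZ_{r-1}$ in Theorem~\ref{th:mzv}]
By Theorem~\ref{th:polylog} and \eqref{eq:ikz}, $U(\beta)$ equals a polynomial in $\beta$ up to $o(1)$, and the linear coefficient of this polynomial lies in $\cZ_{r-1}$.
By Proposition~\ref{pr:mean}, this coefficient is $c_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lln}]
The constants are positive by definition and finite by Proposition~\ref{pr:mean}.
For an indecomposable pattern, apply that proposition with $n$ so large, in terms of $q$, that $|f(n)/n-e_{\pi,q}|\le\theta$.
This gives $(1-q)^{r-1}e_{\pi,q}\to c_\pi$, and the general case follows from \eqref{eq:e}.

For the law of large numbers, set $K=\sqrt{n/\theta}$, so that $K\theta\to\infty$ and $K/n\to0$.
Let $r_j$ be the size of the block $\pi_j$.
Define a random measure $X_j$ on $[0,1]$ by placing mass $\theta^{r_j-1}/n$ at $(\min I)/n$, for each $K$-tame occurrence $I$ of $\pi_j$.
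By Lemma~\ref{lem:tame}, the other occurrences would carry a total mass $o_\P(1)$.

Let $\Lambda\subseteq[0,1]$ be an interval, and pack $n\Lambda$ with disjoint windows of length $\lfloor\beta/\theta\rfloor$.
By (M2), the numbers of occurrences of $\pi_j$ inside these windows are i.i.d.
They are at most $(\beta/\theta)^{r_j}$, and the number of windows tends to infinity.
Chebyshev's inequality gives $X_j(\Lambda)\ge|\Lambda|\,V_{\pi_j}(1-e^{-\beta})/\beta-o_\P(1)$.
As $\beta$ is arbitrary, $X_j(\Lambda)\ge c_{\pi_j}|\Lambda|-o_\P(1)$.
On the other hand, $\E X_j([0,1])\le c_{\pi_j}+o(1)$ by Proposition~\ref{pr:mean}.
These two bounds force $X_j([0,1])\to c_{\pi_j}$, and then $X_j(\Lambda)\to c_{\pi_j}|\Lambda|$ for every $\Lambda$, in probability.
Hence $X=X_1\otimes\dots\otimes X_d$ converges weakly, in probability, to $c_\pi$ times the Lebesgue measure.

An occurrence of $\pi$ splits into occurrences of $\pi_1,\dots,\pi_d$ with increasing first positions.
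Conversely, take $K$-tame occurrences of the blocks, whose first positions increase by more than $(2r+2)K$ at each step.
Each of them lies to the left of and below the next, so together they form an occurrence of $\pi$.
Therefore
\[
X\Big(t_{j+1}-t_j>\tfrac{(2r+2)K}n\ \text{ for all }j<d\Big)\le\frac{\theta^{r-d}}{n^d}\Occ(\pi,\tau_n)\le X(t_1<\dots<t_d)+o_\P(1).
\]
Both bounds converge in probability to $c_\pi/d!$.
\end{proof}

\section{The regenerative regime: $q$-series}\label{p:regen}

\subsection{The general series and decreasing patterns}

\begin{proof}[Proof of Theorem~\ref{th:fixed}(i)]
Formula \eqref{eq:exact} reads
\[
\frac1n\E\Occ(\pi,\tau_n)=\sum_{N=1}^n\frac{\ff nN}{n(1-q^N)}\,H(N),
\qquad H(N)=\sum_{|m|=N}\frac{P_m(\pi)}{\prod_{a<r}(1-q^{S_a})}.
\]
The weights in front of $H(N)$ are nonnegative, and each is $O(1/n)$.
They sum to one, by \eqref{eq:exact} for the pattern $1$.
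So if $H(N)$ has a limit in $[0,\infty]$, that limit is $e_{\pi,q}$.

Since $\pi(1)>1$, the last $1$ in a word of $W(\pi)$ comes after some other letter.
Such a word is therefore uniquely of the form $1^jw$, with $w\in W(\pi)$ and $w_1\ne1$, and $\inv(1^jw)=\inv(w)$.
By \eqref{eq:words}, its contribution to $H(N)$ is the term indexed by $w$ in the announced series, multiplied by
\[
\frac{(q)_{m_1}}{(q)_N\prod_{a<r}(1-q^{S_a})},
\]
where $m$ is the content of $1^jw$.
This factor is bounded uniformly in $w$ and $N$, and for fixed $w$ it tends to $1$ as $N\to\infty$.
Hence $H(N)$ tends to the series, by Fatou's lemma if the series diverges and by dominated convergence otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}(iv)]
By the same dominated convergence, the terms of (i) with given $m_2,\dots,m_r$ add up to $\lim_{m_1\to\infty}P_m(\pi)$.
Take $\pi=\delta_{k+1}$, and let $l_b$ be the total length of the last $b$ segments, with $l_0=0$.
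The maxima decrease if and only if, for each $b$, the largest entry of the last $b$ segments lies in the first of them.
By (M1) and (M2), these events are independent, with probabilities $(q^{l_{b-1}}-q^{l_b})/(1-q^{l_b})$.
For $b=k+1$ this probability tends to $q^{l_k}$.
Thus $e_{\delta_{k+1},q}=Y_k(q)$, where $Y_0=1$ and
\[
Y_k(z)=\sum_{0<l_1<\dots<l_k}z^{l_k}\prod_{b=1}^k\frac{q^{l_{b-1}}-q^{l_b}}{1-q^{l_b}} .
\]
Summing over $l_k$ gives $Y_k(z)-Y_k(qz)=\lambda(z)\,Y_{k-1}(qz)$, with $\lambda(z)=g(z)-g(qz)$.
Since $Y_k(0)=0$ for $k\ge1$, iteration yields
\[
Y_k(q)=\sum_{1\le j_1<\dots<j_k}\lambda(q^{j_1})\cdots\lambda(q^{j_k}).
\]
This is the coefficient of $t^k$ in $\prod_{j\ge1}(1+t\lambda(q^j))$, which is the announced product.
\end{proof}

\subsection{Every multiple zeta value occurs}

For a binary word $\varepsilon=\varepsilon_1\dots\varepsilon_k$ with $\varepsilon_1=1$, define
\[
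\Psi_\varepsilon(z)=\sum_{j_1,\dots,j_k}z^{j_k}\prod_{a\,:\,\varepsilon_a=0}g(q^{j_a}).
\]
The sum runs over $0=j_0\le j_1\le\dots\le j_k$, with $j_{a-1}<j_a$ whenever $\varepsilon_a=1$.
We also set $\Psi_\emptyset=1$.

\begin{lemma}\label{lem:pivot}
We have $\sum_{\pi\in A(\varepsilon)}e_{\pi,q}=\Psi_\varepsilon(q)$.
\end{lemma}

\begin{proof}
Let $\eta$ be the binary word with $\eta_i=\mathbf 1_{\tau_n(i)>\tau_n(n)}$ for $i<n$.
The occurrences of patterns of $A(\varepsilon)$ that use the position $n$ are in bijection with the occurrences of $\varepsilon$ as a subsequence of $\eta$.
By (M2) and Ces\`aro's lemma, it suffices to show that the expected number of these tends to $\Psi_\varepsilon(q)$.

After its leading zeros, which play no role, $\eta$ reads $10^{\gamma_1}10^{\gamma_2}\cdots10^{\gamma_\ell}$, and $\inv(\eta)=\sum_jj\gamma_j$.
By (M1), (M2) and \eqref{eq:mac}, each value of $(\ell,\gamma)$ with $\ell+\sum_j\gamma_j<n$ has probability
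\[
\frac{(1-q)q^\ell}{\ff n{\ell+1}}\prod_{j=1}^\ell(1-q^j)q^{j\gamma_j}.
\]
The denominator tends to $1$ and is at least $(q)_\infty>0$.
By dominated convergence, we may compute the expectation under the limit law.
Under this law $\P(\ell\ge j)=q^j$, and given $\ell$ the $\gamma_j$ are independent geometric variables with $\E\binom{\gamma_j}h=g(q^j)^h$.

In an occurrence of $\varepsilon$, let $j_a=j$ if the $a$th letter is taken from the $j$th group $10^{\gamma_j}$.
The possible sequences $(j_a)$ are exactly those in the definition of $\Psi_\varepsilon$.
The expected number of occurrences with a given sequence is $q^{j_k}\prod_{a:\varepsilon_a=0}g(q^{j_a})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}(ii) and (iii)]
Summing over the last index, and using $g(q^j)=\sum_{h\ge1}q^{jh}$, we find
\begin{equation}\label{eq:psi}
\Psi_{\varepsilon1}(z)=g(z)\,\Psi_\varepsilon(z),\qquad
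\Psi_{\varepsilon0}(z)=\sum_{h\ge1}\frac{\Psi_\varepsilon(q^hz)}{1-q^hz}.
\end{equation}
Let $\varepsilon=\varepsilon(\k)$.
Applying \eqref{eq:psi} to the letters of $\varepsilon0$ from right to left gives
\[
\Psi_{\varepsilon0}(1)=\sum_{n_1>\dots>n_p>0}\ \prod_{i=1}^p\frac{g(q^{n_i})^{k_i-1}}{1-q^{n_i}}=\zeta_q(\k).
\]
Isolating the term $h=1$ in \eqref{eq:psi} gives $\Psi_{\varepsilon0}(1)=\Psi_{\varepsilon0}(q)+\Psi_\varepsilon(q)/(1-q)$.
With Lemma~\ref{lem:pivot}, this proves (ii).

Now $A(1)=\{21\}$, $A(10)=\{312\}$ and $A(11)=\{231,321\}$.
Lemma~\ref{lem:pivot} and (ii) give
\[
e_{21,q}=\frac q{1-q},\qquad e_{312,q}=\zeta_q(2)-\frac q{(1-q)^2},\qquad e_{231,q}+e_{321,q}=\frac{q^2}{(1-q)^2},
\]
and $e_{231,q}=e_{312,q}$ by (M1).
The formulas in (iii) follow, as $\zeta_q(2)=\sum_N\sigma(N)q^N$.
Finally, $1-24\zeta_q(2)$ is the Eisenstein series $E_2(q)$.
Nesterenko \cite{N96} proved that $E_2(q)$, $E_4(q)$ and $E_6(q)$ are algebraically independent for algebraic $q$ with $0<|q|<1$, which gives the transcendence.
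\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:mzv}]
The patterns in $A(\varepsilon0)$ and $A(\varepsilon)$ are indecomposable, of sizes $|\k|+1$ and $|\k|$.
Multiply Theorem~\ref{th:fixed}(ii) by $(1-q)^{|\k|}$ and let $q\to1$.
By Theorem~\ref{th:lln}, we obtain \eqref{eq:zeta}.
Since $c_1=1$, the constants of the indecomposable patterns of size at most $r$ span a space containing $\cZ_{r-1}$.
The reverse inclusion was proved in Section~\ref{p:trans}.
\end{proof}

\begin{thebibliography}{BFW26}
\bibitem[BB24]{BB24} A.~Borodin and A.~Bufetov. ASEP via Mallows coloring. arXiv:2408.16585, 2024.
\bibitem[BC24]{BC24} A.~Bufetov and K.~Chen. Mallows product measure. arXiv:2402.09892, 2024.
\bibitem[BFW26]{BFW26} J.~Borga, V.~F\'eray and P.~Winkler. Permutons. arXiv:2611.12104, 2026.
\bibitem[BP15]{BP15} N.~Bhatnagar and R.~Peled. Lengths of monotone subsequences in a Mallows permutation. \emph{Probab. Theory Related Fields} 161, 2015.
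\bibitem[Bra05]{B05} D.~M.~Bradley. Multiple $q$-zeta values. \emph{J. Algebra} 283, 2005.
\bibitem[Bro09]{B09} F.~Brown. Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42, 2009.
\bibitem[CD18]{CD18} H.~Crane and S.~DeSalvo. Pattern avoidance for random permutations. \emph{Discrete Math. Theor. Comput. Sci.} 19(2), 2018.
\bibitem[Dub24]{D24} V.~Dubach. Classical patterns in Mallows permutations. arXiv:2410.17228, 2024.
\bibitem[Gen87]{G87} C.~Genest. Frank's family of bivariate distributions. \emph{Biometrika} 74, 1987.
\bibitem[GO10]{GO10} A.~Gnedin and G.~Olshanski. $q$-exchangeability via quasi-invariance. \emph{Ann. Probab.} 38, 2010.
\bibitem[GO12]{GO12} A.~Gnedin and G.~Olshanski. The two-sided infinite extension of the Mallows model for random permutations. \emph{Adv. in Appl. Math.} 48, 2012.
\bibitem[IKZ06]{IKZ06} K.~Ihara, M.~Kaneko and D.~Zagier. Derivation and double shuffle relations for multiple zeta values. \emph{Compos. Math.} 142, 2006.
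\bibitem[Mal57]{M57} C.~L.~Mallows. Non-null ranking models. I. \emph{Biometrika} 44, 1957.
\bibitem[MO88]{MO88} A.~W.~Marshall and I.~Olkin. Families of multivariate distributions. \emph{J. Amer. Statist. Assoc.} 83, 1988.
\bibitem[Nes96]{N96} Yu.~V.~Nesterenko. Modular functions and transcendence questions. \emph{Sb. Math.} 187, 1996.
\bibitem[Pin22]{P22} R.~G.~Pinsky. Comparing the inversion statistic for distribution-biased and distribution-shifted permutations with the geometric and the GEM distributions. \emph{ALEA} 19, 2022.
\bibitem[Sta09]{S09} S.~Starr. Thermodynamic limit for the Mallows model on $S_n$. \emph{J. Math. Phys.} 50, 2009.
\bibitem[Ter02]{T02} T.~Terasoma. Selberg integrals and multiple zeta values. \emph{Compos. Math.} 133, 2002.
\bibitem[Zha07]{Z07} J.~Zhao. Multiple $q$-zeta functions and multiple $q$-polylogarithms. \emph{Ramanujan J.} 14, 2007.
\end{thebibliography}

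\end{document}
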